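\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\Hs}{\mathcal H}
\newcommand{\W}{\mathbf W}
\newcommand{\capp}{\operatorname{cap}_p}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Homogenization for the $p$-Laplacian in domains perforated along a sphere or a general set: optimal $L^\infty$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $p$-equilibrium potential of many small cavities of arbitrary shape anchored to the unit sphere in $\R^d$, where $1<p\le d$. Gordon, Nazarov and Peres ($p<d$) and Gordon and Peres ($p=d$) proved that an explicit ansatz approximates this potential uniformly, without a rate. We find the optimal rate. Let $\delta$ be the $\infty$-Wasserstein distance from the anchors, weighted by capacity, to the uniform measure. The uniform error is $O(\delta)$ if $p<2$ and $O(\delta\log(1/\delta))$ if $p\ge2$, and neither bound can be improved. The error of the gradient in $L^p$ is $O(\delta^{1/p})$. These bounds hold below, inside and above the critical window, with the same constants. We also treat separated cavities of unequal sizes in arbitrary position, and give a necessary and sufficient condition for uniform approximation by the corresponding ansatz.
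\end{abstract}

\noindent{\bf Mathematics Subject Classification MSC 2020:} 35J92, 31C45, 35B27, 35B40, 35B53.

\section{Introduction}
Let $1<p\le d$ and $\Omega=B(0,\rho)\subset\R^d$, where $1<\rho\le\infty$, and $\rho<\infty$ if $p=d$. Let $S$ be a finite subset of the unit sphere $\Sp$ whose points, called {\bf anchors}, are at mutual distance at least $\eps$. To each anchor we attach a compact cavity $\Gamma_s\subset\bar B(s,\eps/20)$ of positive $p$-capacity. Put $\Gamma=\bigcup_s\Gamma_s$, and let $u$ be the $p$-equilibrium potential of $\Gamma$ in $\Omega$, that is, the Perron solution of
\begin{equation}\label{bvp}
\Delta_pu=0\ \text{ in }\Omega\setminus\Gamma,\qquad u=1\ \text{ on }\Gamma,\qquad u=0\ \text{ on }\partial\Omega
\end{equation}
(at infinity if $\rho=\infty$). We ask how accurately $u$ can be described when $\eps$ is small.

Let $V_s$ be the potential of $\Gamma_s$ in $B_s:=B(s,\eps/10)$, extended by zero. Let $U_r$ be the potential of $\bar B(0,r)$ in $\Omega$, and $U=U_1$. Set
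\[
\kappa_s=\capp(\Gamma_s,B_s),\qquad \Lambda=\sum_s\kappa_s,\qquad \Lambda_0=\capp(\bar B(0,1),\Omega).
\]
We use the ansatz of Gordon, Nazarov and Peres \cite{GNP},
\begin{equation}\label{ansatz}
u_A=AU_{1+\eps}+(1-A)\sum_sV_s,\qquad\text{with}\quad A=\frac{\Lambda^{1/(p-1)}}{\Lambda^{1/(p-1)}+\Lambda_0^{1/(p-1)}}.
\end{equation}
In \cite{GNP} ($p<d$) and \cite{GP} ($p=d$) the anchors are asymptotically equidistributed, the $\kappa_s$ are asymptotically equal, and $A$ has a limit $A_*$. It is proved there that $u-u_{A_*}\to0$ uniformly and in energy. We need only one {\bf hypothesis}:
\begin{description}
\item[(H)] $\kappa_s\le L\eps^{d-1}\Lambda$ for all $s\in S$, where $L$ is a fixed constant.
\end{description}
For probability measures, $d_\infty(\nu,\nu')$ denotes the least $\delta$ for which some coupling of $\nu$ and $\nu'$ is carried by $\{|x-x'|\le\delta\}$. With $\mu$ the uniform probability measure on $\Sp$, put
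\[
\delta=d_\infty\Bigl(\Lambda^{-1}\sum_s\kappa_s\delta_s,\ \mu\Bigr),\qquad
\hat\delta=\max_{y\in\Sp}\dist(y,S),\qquad
\omega(\delta)=\begin{cases}\delta,&p<2,\\ \delta\log(1/\delta),&p\ge2.\end{cases}
\]
Note that $\eps/2\le\hat\delta\le\delta$.

\begin{theorem}\label{t:rate}
Assume {\rm(H)}. There are $c,C,\delta_0>0$, depending only on $d,p,\rho,L$, such that for $\delta\le\delta_0$,
\begin{gather}
cA\hat\delta\le\|u-u_A\|_{L^\infty(\Omega)}\le CA\,\omega(\delta),\label{sup}\\
cA\eps^{1/p}\le\|\nabla u-\nabla u_A\|_{L^p(\Omega)}\le CA\,\delta^{1/p},\label{grad}\\
\bigl|\capp(\Gamma,\Omega)-\Lambda_0A^{p-1}\bigr|\le CA^p\delta.\label{cap}
\end{gather}
\end{theorem}

Under the hypotheses of \cite{GNP,GP} we have $\delta\to0$ (see Section \ref{s:end}), so Theorem \ref{t:rate} implies the convergence of the ansatz proved there.

\medskip\noindent{\bf Example.} Place congruent balls at the centers of the cells of an equal-area partition of $\Sp$, as in Section \ref{s:sharp}, so that $\delta\asymp\eps$. Whatever their radius, the gradient error is of exact order $A\eps^{1/p}$. The uniform error is of exact order $A\eps$ if $p<2$, and at most $CA\eps\log(1/\eps)$ if $p\ge2$.

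\medskip The change at $p=2$ cannot be avoided.

\begin{theorem}\label{t:sharp}
There are $c,C,L>0$, depending only on $d,p,\rho$, with the following property. For every small $h>0$, some configuration of congruent balls satisfies {\rm(H)}, $A=1/2$, $\delta\le Ch$ and $\|u-u_A\|_{L^\infty(\Omega)}\ge c\,\omega(h)$.
\end{theorem}

Our last result dispenses with the sphere, with equidistribution and with the common length $\eps$. For each $n$, let $S=S(n)$ be a finite subset of a fixed compact subset of $\Omega$. Let $r_s>0$ be radii such that the balls $B(s,2r_s)$ are disjoint and $\max_sr_s\to0$ as $n\to\infty$. Let $\Gamma_s\subset\bar B(s,r_s/2)$ be compact sets of positive capacity. Define $V_s$ and $\kappa_s$ using $B_s=B(s,r_s)$, and let $u^n$ solve \eqref{bvp}.

\begin{theorem}\label{t:gen}
Suppose that $\lambda_n=\sum_s\kappa_s\delta_s$ converges weakly to a finite measure $\lambda$. The following are equivalent.
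\begin{enumerate}
\item[\rm(i)] For some continuous $u_0:\Omega\to[0,1)$, the functions $\tilde u^n=u_0+(1-u_0)\sum_sV_s$ satisfy $\|u^n-\tilde u^n\|_{L^\infty(\Omega)}\to0$.
\item[\rm(ii)] $\displaystyle\lim_{R\to0}\ \limsup_{n\to\infty}\ \max_{s}\int_{r_s}^R\Bigl(\frac{\lambda_n(B(s,r))}{r^{d-p}}\Bigr)^{\frac1{p-1}}\frac{dr}r=0$.
\end{enumerate}
When they hold, $u_0$ is the unique finite-energy solution of
\begin{equation}\label{hom}
-\Delta_pu_0=(1-u_0)^{p-1}\lambda\ \text{ in }\Omega,\qquad u_0=0\ \text{ on }\partial\Omega,\qquad 0\le u_0\le1 .
\end{equation}
Moreover, $\|\nabla u^n-\nabla\tilde u^n\|_{L^p(\Omega)}\to0$ and $\capp(\Gamma,\Omega)\to\int(1-u_0)^{p-1}d\lambda$.
\end{theorem}

Condition (ii) holds if $r_s=\eps/10$, $\kappa_s\le C\eps^m$, and balls of radius $r\ge\eps$ contain at most $C(r/\eps)^m$ anchors, for some $m>d-p$. This covers $\eps$-separated anchors with any limiting density on Lipschitz hypersurfaces, in the bulk, and on Ahlfors regular sets of dimension greater than $d-p$.

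\medskip\noindent{\bf Related work.}
The closest results are those of \cite{GNP,GP}. From them we take the problem, the ansatz, and the passage from energies to gradients by convexity. The term on the right of \eqref{hom} is the ``strange term'' of \cite{CM}. Limits of this form, with correctors in Sobolev norms, are known for very general perforations \cite{DM}, so the new content of Theorem \ref{t:gen} is the criterion for uniform convergence. Perforations along hypersurfaces were treated in Sobolev spaces in \cite{KS14,KS16,GPPS}. For linear problems with holes in the bulk, rates in Sobolev norms appear in \cite{Giunti}. Wasserstein distances enter the error estimates for perforated fluid domains in \cite{HH}.

We rely on the potential estimate of Kilpel\"ainen and Mal\'y \cite{KM94}, and our blow-up arguments follow the compactness method of Avellaneda and Lin \cite{AL}. For $p<2$ the blow-up limit is only a very weak solution of a Neumann problem. Very weak solutions of the $p$-Laplace equation are regular when their integrability is close to the natural one \cite{IS}, but not in general \cite{CT}. We prove the regularity we need through a nonlinear Hardy inequality (Lemma \ref{l:hardy}).

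\medskip\noindent{\bf Roadmap.}
We compare $u$ with a potential $z$ that puts a prescribed charge on each cavity. The main obstacle is that $\nabla U=0$ inside the sphere, so the equation cannot be linearized there. For small perturbations of $U$, the exterior carries most of the flux if $p>2$, and the interior does if $p<2$. This produces the two rates.

Section \ref{s:pre} collects preliminaries. Section \ref{s:blow} states the main estimate for $z$ and analyzes the blow-up at the sphere. Sections \ref{s:big} and \ref{s:small} prove that estimate for $p\ge2$ and for $p<2$. Theorems \ref{t:rate}, \ref{t:gen} and \ref{t:sharp} are proved in Sections \ref{s:rate}, \ref{s:gen} and \ref{s:sharp}.

\section{Preliminaries}\label{s:pre}
\subsection{Notation and known results}
Write $p'=p/(p-1)$, $\A(\xi)=|\xi|^{p-2}\xi$, $E(v,D)=\int_D|\nabla v|^p$ and $E(v)=E(v,\Omega)$. Let $\Hs$ be the completion of $C_0^\infty(\Omega)$ in the norm $E^{1/p}$. Sobolev functions are taken quasicontinuous, and q.e.\ means outside a set of capacity zero.

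We use the following standard facts from \cite{HKM}, along with the comparison principle and Harnack's inequality. The potential $u$ minimizes $E$ among functions in $\Hs$ equal to $1$ q.e.\ on $\Gamma$. A $p$-superharmonic function $v$ has a Riesz measure $\nu=-\Delta_pv\ge0$, and lies in $H^{1,p}_{loc}$ if it is locally bounded. If $v\in\Hs$, then $\nu$ charges no set of capacity zero, and $\int\A(\nabla v)\cdot\nabla\phi=\int\phi\,d\nu$ for all $\phi\in\Hs$. The Riesz measure of an equilibrium potential has mass equal to the capacity. We also use the interior $C^{1,\alpha}$ estimate for $p$-harmonic functions \cite{DiB}. The Wolff potential of $\nu$ is
\[
\W^\nu(x,R)=\int_0^R\bigl(r^{p-d}\nu(B(x,r))\bigr)^{1/(p-1)}\frac{dr}r.
\]

\begin{lemma}[\cite{KM94}]\label{l:KM}
If $v\ge0$ is $p$-superharmonic in $B(x,3R)$ with Riesz measure $\nu$, then, with $C=C(d,p)$,
\[
C^{-1}\W^\nu(x,R)\le v(x)\le C\inf_{B(x,R)}v+C\,\W^\nu(x,2R).
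\]
\end{lemma}

\begin{lemma}[\cite{KM92,TW}]\label{l:comp}
Let $v_n\ge0$ be $p$-superharmonic in a domain and uniformly bounded on some ball. Along a subsequence, $v_n$ converges a.e.\ to a $p$-superharmonic function $v$, $\A(\nabla v_n)\to\A(\nabla v)$ in $L^1_{loc}$, and the Riesz measures converge weakly.
\end{lemma}
On open sets where the $v_n$ are $p$-harmonic, the convergence is in $C^1_{loc}$.

\subsection{The charge of a cavity}
\begin{lemma}\label{l:flux}
Let $K$ be a compact subset of a ball $B$, with $\kappa=\capp(K,B)>0$. Let $v\in H^{1,p}$ be $p$-superharmonic near $\bar B$, with Riesz measure $\nu$ carried by $K$, and put $q=\nu(K)$. Let $m,M$ be the minimum and maximum of $v$ on $\partial B$. Suppose that $T\ge m$, that $v\ge T$ q.e.\ on $K$, and that $v=T$ $\nu$-a.e. Then
\[
m\le T-(q/\kappa)^{1/(p-1)}\le M.
\]
\end{lemma}
\begin{proof}
The upper bound is trivial if $T\le M$. Otherwise, testing with $(v-M)_+$ gives $q(T-M)=E((v-M)_+,B)\ge(T-M)^p\kappa$.

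For the lower bound, let $V$ be the potential of $K$ in $B$. For $\eta>0$ put $\underline v=m-\eta+(T-m+\eta)V$ and $\phi=(1-(v-\underline v)/\eta)_+\in H^{1,p}_0(B)$. Then $\phi\le1$ q.e.\ on $K$ and $\phi=1$ $\nu$-a.e. By monotonicity of $\A$,
\[
q-(T-m+\eta)^{p-1}\kappa\le\int_B\bigl(\A(\nabla v)-\A(\nabla\underline v)\bigr)\cdot\nabla\phi\le0.
\]
Let $\eta\to0$.
\end{proof}

\subsection{Linearization and barriers}
\begin{lemma}\label{l:lin}
Let $v,v_0$ be $p$-harmonic in $B(x,2r)$, with $K^{-1}\le|\nabla v_0|\le K$ and $\osc(v-v_0)\le m\le Kr$. Then in $B(x,r)$,
\[
\|\nabla(v-v_0)\|_\infty+r^\alpha[\nabla(v-v_0)]_{C^\alpha}\le C(K)\,m/r.
\]
If $m/r$ is small, then $v-v_0$ solves a uniformly elliptic linear equation in divergence form in $B(x,3r/2)$.
\end{lemma}
\begin{proof}
The $C^{1,\alpha}$ estimate bounds the left side by $C(K)$, even in $B(x,3r/2)$. This suffices unless $m/r$ is small. In that case interpolation gives $|\nabla(v-v_0)|\le|\nabla v_0|/2$ in $B(x,3r/2)$. So $v-v_0$ solves an equation whose matrix $\int_0^1D\A(\nabla v_0+\theta\nabla(v-v_0))\,d\theta$ is uniformly elliptic and H\"older continuous. Apply the Schauder estimate.
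\end{proof}

For a unit vector $e$, put $\mathcal L_e\psi=\Delta\psi+(p-2)\langle D^2\psi\,e,e\rangle$. These operators are uniformly elliptic, and $\Delta_p\psi=|\nabla\psi|^{p-2}\mathcal L_e\psi$ for $e=\nabla\psi/|\nabla\psi|$. Since $D^2(-\log g)=g^{-2}(\nabla g\otimes\nabla g-gD^2g)$, there is $c_1=c_1(d,p)\in(0,1)$ such that
\begin{equation}\label{barrier}
g>0,\quad|\nabla g|\ge\tfrac12,\quad g|D^2g|\le c_1\qquad\Longrightarrow\qquad\mathcal L_e(-\log g)\ge c_1g^{-2}\ \text{ for all }e.
\end{equation}
We fix $c_2=c_1/4$.

\section{Potentials of almost uniform measures}\label{s:blow}
In Sections \ref{s:blow}--\ref{s:small}, $z\in\Hs$ is any $p$-superharmonic function whose Riesz measure $\nu$ has mass $\Lambda_0$ and satisfies $d_\infty(\nu/\Lambda_0,\mu)\le\delta$. Constants depend only on $d,p,\rho$. We write
\[
w=z-U,\qquad F=\A(\nabla z)-\A(\nabla U),\qquad t=t(x)=\bigl||x|-1\bigr|,\qquad\rho_1=\min\{2,(1+\rho)/2\}.
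\]
Given $b>0$ and $y\in\Sp$, put $y^\pm=(1\pm b)y$. The Riesz measure of $U$ is $\nu_0=\Lambda_0\mu$. Its surface density is $\gamma^{p-1}$, where $\gamma$ is the value of $|\nabla U|$ on the outer side of $\Sp$.

\begin{prop}\label{p:main}
If $\delta$ is small, there is $b\in[2\delta,C\delta]$ such that
\begin{align}
|w(x)|&\le C\omega(\delta)&&\text{for }|x|\ge1+b,\label{far}\\
z(x)&\le z(y^+)+Cb+C\,\W^\nu(x,8b)&&\text{for }y\in\Sp,\ x\in B(y,2b).\label{near}
\end{align}
\end{prop}

\subsection{First estimates}
The measure $\nu$ is carried by $\{t\le\delta\}$, and $\nu(B(x,r))\le Cr^{d-1}$ for $r\ge\delta$. If $\phi$ is Lipschitz with compact support in $B(y,r)\cap\Omega$ and $r\ge\delta$, the coupling gives
\begin{equation}\label{transport}
\Bigl|\int F\cdot\nabla\phi\Bigr|=\Bigl|\int\phi\,d(\nu-\nu_0)\Bigr|\le C\delta r^{d-1}\|\nabla\phi\|_\infty.
\end{equation}

\begin{lemma}\label{l:zero}
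Let $1+\delta<r\le\rho_1$.
\begin{enumerate}
\item[\rm(a)] The function $w$ has a zero on $\partial B(0,r)$.
\item[\rm(b)] $|w|\le CU\max_{\partial B(0,r)}|w|$ outside $B(0,r)$.
\item[\rm(c)] As $\delta\to0$, $w\to0$ in $C^1_{loc}(\Omega\setminus\Sp)$, uniformly over all admissible $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $m,M$ be the extreme values of $z$ on $\partial B(0,r)$, and let $\Lambda_r=E(U_r)$. On this sphere $U^{p-1}=\Lambda_0/\Lambda_r$. For $k>0$ we have $E(\min\{z,k\})=\int\min\{z,k\}\,d\nu\le k\Lambda_0$. Since $z\ge m$ inside the sphere, $m^p\Lambda_r\le m\Lambda_0$. Since $z\le M$ outside it,
\[
\Lambda_0=\int\A(\nabla z)\cdot\nabla U_r\le(M\Lambda_0)^{1/p'}\Lambda_r^{1/p}.
\]
Thus $m\le U\le M$ on the sphere.

(b) Compare $z$ with multiples of $U$.

(c) By (a), (b) and Harnack's inequality, $0\le z\le CU$ for $|x|\ge\rho_1$. Any limit given by Lemma \ref{l:comp} has Riesz measure $\nu_0$, is locally bounded by Lemma \ref{l:KM}, and vanishes on $\partial\Omega$. By comparison it equals $U$.
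\end{proof}

We say that $b\ge2\delta$ is a {\bf good scale} if, for all $y\in\Sp$ and $|x|\le\rho_1$,
\begin{equation}\label{good}
w(x)-w(y^+)\ge-C_0b\,\ell(x),\qquad\text{and}\qquad w(x)-w(y^+)\le C_0b\,\ell(x)\ \text{ if }t(x)\ge b.
\end{equation}
Here $\ell(x)=\log(2+|x-y|/b)$, and $C_0=C_0(d,p,\rho)$ is a large constant. For small $b$, the first inequality implies \eqref{near}: apply Lemma \ref{l:KM} with $R=4b$ to $z-z(y^+)+Cb$.

\subsection{Blow-up at a good scale}
Let $Z_0(x)=-\gamma\max\{x_d,0\}$.

\begin{lemma}\label{l:liou}
Let $p\ne2$. Suppose that $Z\in H^{1,p}_{loc}(\R^d)$, $\Delta_pZ=\Delta_pZ_0$ and $|Z-Z_0|\le C\log(2+|x|)$. Then $W=Z-Z_0$ is constant.
\end{lemma}
\begin{proof}
Let $m(R)$ be the essential oscillation of $W$ on $B(0,R)$. Take $R$ large and suppose that $m=m(8R)>0$. Note that $m/R$ is small. Put $x_*=Re_d$ if $p>2$, and $x_*=-Re_d$ if $p<2$.

One of the functions $Y=W-\inf W$ and $Y=\sup W-W$, with extrema over $B(0,8R)$, satisfies $Y(x_*)\ge m/2$. Set $\sigma=1$ in the first case and $\sigma=-1$ in the second. Harnack's inequality gives $Y\ge cm$ on $\bar B(x_*,R/4)$. Indeed, near $x_*$ the function $Y$ is $p$-harmonic if $p<2$, and Lemma \ref{l:lin} applies if $p>2$.

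In the annulus $R/4<|x-x_*|<4R$ let
\[
\psi=cm\,4^{-N}\bigl((|x-x_*|/R)^{-N}-4^{-N}\bigr),
\]
where $N=N(d,p)$ is so large that $\mathcal L_e\psi\ge0$ for all $e$. We claim that
\begin{equation}\label{subsol}
\sigma\bigl(\Delta_p(Z_0+\sigma\psi)-\Delta_pZ_0\bigr)\ge0.
\end{equation}
This is clear off the plane $x_d=0$. On the plane, the left side is a surface measure with density
\[
\bigl((p-1)\gamma^{p-2}-|\xi|^{p-2}\bigr)\xi_d+O(|\xi|^2),\qquad\xi=\nabla\psi.
\]
Here $|\xi|\le Cm/R$ is small and $|\xi_d|\ge|\xi|/4$. Both $\xi_d$ and the bracket have the sign of $p-2$, and the bracket is bounded away from zero. This proves \eqref{subsol}.

By comparison, $Y\ge\psi$ in the annulus, so $Y\ge c'm$ in $B(0,R)$. Thus $m(R)\le(1-c')m(8R)$ for all large $R$. Since $m(R)=O(\log R)$, it follows that $m\equiv0$.
\end{proof}

From now on we often consider a sequence of functions $z$. We omit the index and pass to subsequences freely.

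\begin{lemma}\label{l:flat}
Let $p\ne2$, and let $b$ be good scales with $b\to0$ and $\delta/b\to0$. For each fixed $J$, uniformly in $y\in\Sp$,
\[
\int_{B(y,Jb)}|F|=o(b^d),\qquad\text{and}\qquad|w-w(y^+)|+b|\nabla w|=o(b)\ \text{ on }B(y,Jb)\cap\{t\ge b/J\}.
\]
\end{lemma}
\begin{proof}
Take any sequence of points $y$, and rotate so that $y=e_d$. The functions $b^{-1}(U(y+bx)-1)$ converge to $Z_0$. By \eqref{good} and Lemma \ref{l:comp}, the functions $b^{-1}(z(y+bx)-1-w(y^+))$ converge to a $p$-superharmonic function $Z$ on $\R^d$. By \eqref{transport} and $\delta/b\to0$, we have $\Delta_pZ=\Delta_pZ_0$.

By \eqref{good}, $Z-Z_0\ge-C\log(2+|x|)$ everywhere, and $Z-Z_0\le C\log(2+|x|)$ for $|x_d|>1$. Lemma \ref{l:KM} extends the upper bound to $|x_d|\le1$. Hence $Z\in H^{1,p}_{loc}$, and $Z-Z_0$ is constant by Lemma \ref{l:liou}. The constant is $0$, as we see at $x=e_d$. The claims now follow from the $L^1_{loc}$ convergence of the fluxes and the $C^1_{loc}$ convergence off the plane.
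\end{proof}

\section{The exterior regime: Proof of Proposition \ref{p:main} for $p\ge2$}\label{s:big}
Let $b$ be the least number $b\ge2\delta$ such that
\begin{equation}\label{bloch}
|\nabla w|\le b/t\qquad\text{for }1+b\le|x|\le\rho_1.
\end{equation}
By Lemma \ref{l:zero}(c), $b\to0$ as $\delta\to0$.

\medskip\noindent{\bf Step 1: $b$ is a good scale.}
Integrate \eqref{bloch} along a path that goes radially outward, along a sphere, and radially back. This gives $|w(x)-w(y^+)|\le Cb\,\ell(x)$ for $1+b\le|x|\le\rho_1$. In $B(0,1+b)$, the function
\[
g(x)=(y^+-x)\cdot y+c_2\sqrt{|x-y^+|^2+(2b/c_2)^2}
\]
satisfies the hypotheses of \eqref{barrier}, and $\log(g/b)\asymp\ell$. So $z(y^+)-Cb\log(g/b)$ is a subsolution lying below $z$ on the boundary, and hence inside. This proves the first inequality in \eqref{good}, and therefore \eqref{near}.

Since $\W^\nu(y^-,8b)\le Cb$, we obtain $|z(y^-)-z(y^+)|\le Cb$ for all $y\in\Sp$. Consequently $|z(x)-z(y^-)|\le Cb\,\ell(x)$ on $\partial B(0,1-b)$. The same barrier, based at $y^-$ and applied to $-z$ in $B(0,1-b)$, completes the proof of \eqref{good}.

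By \eqref{good} and Lemma \ref{l:zero}(a),(b), we have $|w|\le Cb\log(1/b)$ for $|x|\ge1+b$. It remains to prove that $b\le C\delta$.

If $p=2$, let $\mathcal G$ be the Green function of $\Omega$. Then $w=\int\mathcal G(\cdot,y)\,d(\nu-\nu_0)(y)$, and for $1+2\delta\le|x|\le\rho_1$,
\[
|\nabla w(x)|\le C\delta\int|x-y|^{-d}d\mu(y)\le C\delta/t,
\]
as required. So let $p>2$, and suppose that $\delta\to0$ and $b/\delta\to\infty$ along a sequence.

\medskip\noindent{\bf Step 2: the linearized equation.}
For $|x|>1$ let
\[
\mathbf a=D\A(\nabla U)=|\nabla U|^{p-2}\bigl(I+(p-2)|x|^{-2}x\otimes x\bigr),
\]
and put $\mathcal R=F-\mathbf 1_{|x|>1}\,\mathbf a\nabla w$. Fix $0<\eta<\min\{1,p-2\}$. For $t\ge2b$ and $|x|\le\rho_1$,
\[
|\mathcal R|\le C(b/t)^{1+\eta}.
\]
Indeed, outside the unit ball $|\mathcal R|\le C|\nabla w|^2$. Inside it $|\mathcal R|=|\nabla z|^{p-1}$, and $|\nabla z|\le C(b/t)\log(t/b)$ by \eqref{good} and the interior gradient estimate.

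In the layer $t\le Jb$ we have $|\mathcal R|\le|F|+C|F|^{1/(p-1)}$, since $|\nabla w|^{p-1}\le C|F|$. Cover this layer by balls $B(y',2Jb)$ and apply Lemma \ref{l:flat}. For $r\ge b$ we obtain
\[
\int_{B(y,r)\cap B(0,\rho_1)}|\mathcal R|\le\bigl(o(1)+CJ^{-\eta}\bigr)\,b\,r^{d-1}.
\]
As $J$ is arbitrary, the left side is $o(b)r^{d-1}$.

Now let $\phi$ be smooth and supported in $B(y,r)\cap B(0,\rho_1)$, with zero radial derivative on $\Sp$. By \eqref{transport} and integration by parts, for every constant $k$,
\begin{equation}\label{neumann}
\Bigl|\int_{|x|>1}(w-k)\dv(\mathbf a\nabla\phi)\Bigr|=\Bigl|\int_{|x|>1}\mathbf a\nabla w\cdot\nabla\phi\Bigr|\le o(b)\,r^{d-1}\|\nabla\phi\|_\infty.
\end{equation}
We also record that the mean of $|w-w(y^+)|$ over $B(y,2b)$ is $o(b)$, by Lemma \ref{l:flat} and Poincar\'e's inequality.

\medskip\noindent{\bf Step 3: a second blow-up.}
By minimality, \eqref{bloch} fails with $b/2$ in place of $b$. So there are points $x_*$ with $1+b/2\le|x_*|\le\rho_1$ and $t_*|\nabla w(x_*)|\ge b/2$, where $t_*=t(x_*)$. Lemma \ref{l:flat} forces $t_*/b\to\infty$.

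\smallskip\noindent{\bf Case 1: $t_*\to0$.}
Rotate so that $x_*=(1+t_*)e_d$. By \eqref{bloch} and Lemma \ref{l:lin}, the functions $b^{-1}(w(e_d+t_*x)-w(x_*))$ converge in $C^1_{loc}(\{x_d>0\})$ to a function $W$ with
\[
|\nabla W|\le1/x_d,\qquad|\nabla W(e_d)|\ge1/2.
\]
These functions are locally uniformly integrable up to the boundary. Indeed, \eqref{bloch} bounds them locally by $C(1+|\log(t/t_*)|)$ where $t\ge b$. The layer $0<t<b$ contributes $O((b/t_*)\log(t_*/b))$, by the last remark of Step 2.

Let $\Phi\in C_0^\infty(\R^d)$ be even in $x_d$. Apply \eqref{neumann} with $k=w(x_*)$, $r=Ct_*$, and
\[
\phi(x)=\Phi\bigl(t_*^{-1}x'/|x|,\ t_*^{-1}(|x|-1)\bigr)\quad\text{near }e_d,\qquad x=(x',x_d).
\]
Dividing by $bt_*^{d-2}$ and passing to the limit gives $\int_{x_d>0}W\mathcal L_{e_d}\Phi=0$. So the even extension of $W$ is a distributional solution of the constant coefficient equation $\mathcal L_{e_d}W=0$ in $\R^d$. The mean of $|W|$ over $B(0,R)$ is $O(\log R)$. Hence $W$ is constant, a contradiction.

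\smallskip\noindent{\bf Case 2: $t_*\ge c>0$.}
By \eqref{bloch} and Lemma \ref{l:zero}, $|w|/b\le C\log(2/t)$ for $1+b\le|x|\le\rho_1$, and $|w|/b\le CU$ for $|x|\ge\rho_1$. By Lemma \ref{l:lin}, $w/b$ converges in $C^1_{loc}(\Omega\setminus\bar B(0,1))$ to a nonconstant solution $W$ of $\dv(\mathbf a\nabla W)=0$ that vanishes on $\partial\Omega$. As in Case 1, \eqref{neumann} gives $\int_{|x|>1}W\dv(\mathbf a\nabla\phi)=0$.

For a spherical harmonic $Y$, the function $f(r)=\int W(ry)Y(y)\,d\mu(y)$ solves an equation $(Pf')'=Qf$, where $P>0$ and $Q\ge0$ are smooth on $[1,\rho)$. Taking $\phi(ry)=\chi(r)Y(y)$, with $\chi=1$ near $r=1$, gives $f'(1)=0$. Then $|f|$ is nondecreasing, and it tends to $0$ at $\rho$. So $f\equiv0$ for every $Y$, and $W\equiv0$, again a contradiction.\qed

\section{The interior regime: Proof of Proposition \ref{p:main} for $p<2$}\label{s:small}
\subsection{A nonlinear Hardy inequality}
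\begin{lemma}\label{l:hardy}
There are $k\in(p-1,\min\{p,p'-1\})$ and $c>0$, depending only on $p$, with the following property. Let $P$ be an orthogonal projection of $\R^d$. Let $\xi:(0,h]\to\R^d$ be continuous, with $|\xi(s)|\le s^{-\beta}$ for some $\beta<(k+1)/p$. Then $X(s)=s^{-1}\int_0^sP\A(\xi)$ satisfies
\[
\int_0^hs^k\bigl(|\xi|^p+kX\cdot\xi\bigr)\,ds\ge c\int_0^hs^k|\xi|^p\,ds.
\]
\end{lemma}
\begin{proof}
Put $\theta=1-(k+1)/p'$. Since $sX'=P\A(\xi)-X$ and $PX=X$,
\[
\frac d{ds}\,\frac{s^{k+1}|X|^{p'}}{p'}=s^kI,\qquad I:=|X|^{p'-2}|\xi|^{p-2}X\cdot\xi-\theta|X|^{p'}.
\]
Also $s^{k+1}|X|^{p'}\to0$ as $s\to0$, so $\int_0^hs^kI\ge0$. With $\sigma=|\xi|$ and $\tau^{p-1}=|X|$,
\[
|\xi|^p+kX\cdot\xi-I\ge Q_k(\sigma,\tau):=\sigma^p+\theta\tau^p-\bigl|k\sigma\tau^{p-1}-\sigma^{p-1}\tau\bigr|.
\]
It suffices to find $k$ such that $Q_k\ge c\sigma^p$.

For $k=p-1$ we have $\theta=2-p$. The weighted arithmetic--geometric mean inequality gives
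\[
\sigma^{p-1}\tau=(\sigma\tau^{p-1})^{p-1}(\tau^p)^{2-p}\le(p-1)\sigma\tau^{p-1}+(2-p)\tau^p.
\]
In the other direction, $\sigma\tau^{p-1}\le\max\{\sigma^p,\sigma^{p-1}\tau\}$, so $(p-1)\sigma\tau^{p-1}-\sigma^{p-1}\tau\le(p-1)\sigma^p$. Hence $Q_{p-1}\ge(2-p)\sigma^p$. Moreover $Q_{p-1}(0,1)=2-p$. Thus $Q_{p-1}$ is positive on the segment $\sigma+\tau=1$, $\sigma,\tau\ge0$. By continuity and homogeneity, any $k$ slightly larger than $p-1$ will do.
\end{proof}

Fix this $k$, and fix $\beta$ with $1<\beta<(k+1)/p$. Then $\beta(p-1)<1$ and $(\beta-1)p<1$.

\subsection{A Liouville theorem for very weak Neumann solutions}
\begin{lemma}\label{l:weak}
Let $D$ be a ball or a half-space. Let $Z\in C^1(D)$ satisfy $|\nabla Z|\le\dist(\cdot,\partial D)^{-\beta}$, and suppose that $\int_D\A(\nabla Z)\cdot\nabla\Phi=0$ for all compactly supported Lipschitz functions $\Phi$ on $\R^d$. Then $Z$ is constant.
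\end{lemma}
\begin{proof}
In this proof $t=\dist(\cdot,\partial D)$, and $\pi_s$ is the nearest point projection onto $\{x\in D:t\ge s\}$. If $D$ is a ball, let $\chi\equiv1$. If $D$ is a half-space, let $\chi\ge0$ be a smooth cutoff that does not depend on $t$ for $t<1$. In the latter case $Z$ has a limit as $t\to\infty$, because $\beta>1$. We normalize it to be $0$, so that $|Z|\le Ct^{1-\beta}$.

Let $h$ be small and $\Theta=\min\{t,h\}^k$. The quantity $\mathcal E=\int_D\Theta\chi^p|\nabla Z|^p$ is finite, since $p\beta<k+1$. For $0<s<h$ take $\Phi=\chi^p\,Z\circ\pi_s$. Multiply the resulting identity by $ks^{k-1}$ and integrate over $s$. This gives
\begin{equation}\label{tested}
\mathcal E+\int_0^hks^{k-1}\!\int_{t<s}\chi^p\A(\nabla Z)\cdot\nabla(Z\circ\pi_s)\,dx\,ds
\le p\int_0^hks^{k-1}\!\int_D\chi^{p-1}|\nabla\chi|\,|Z\circ\pi_s|\,|\nabla Z|^{p-1}dx\,ds.
\end{equation}
On each normal line, let $\xi(s)$ be the value of $\nabla Z$ at depth $s$, and let $P$ be the tangential projection. Define $X$ as in Lemma \ref{l:hardy}, and put $X^*(s)=s^{-1}\int_0^s|\xi|^{p-1}$. Since $k<p'-1$, the classical Hardy inequality gives
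\begin{equation}\label{classical}
\int_0^hs^k(X^*)^{p'}ds\le C\int_0^hs^k|\xi|^pds.
\end{equation}
For $t<s$ we have $\nabla(Z\circ\pi_s)=(1+O(h))P\xi(s)$, with a scalar factor. The volume element is $(1+O(h))\,dt$ times surface measure. By \eqref{classical}, the second term in \eqref{tested} therefore equals
\[
\int_{\partial D}\chi^p\int_0^hks^kX\cdot\xi\,ds+O(h)\,\mathcal E.
\]
By Lemma \ref{l:hardy}, the left side of \eqref{tested} is at least $c\,\mathcal E$ for small $h$. For a ball the right side vanishes, and $Z$ is constant.

For a half-space, the right side equals
\[
p\int_D\Theta\chi^{p-1}|\nabla\chi||Z||\nabla Z|^{p-1}+p\int_{\partial D}\int_0^hks^k\chi^{p-1}|\nabla\chi||Z|X^*ds.
\]
By H\"older's inequality and \eqref{classical}, this is at most $C\mathcal E^{1/p'}(\int\Theta|Z|^p|\nabla\chi|^p)^{1/p}$. Hence $\mathcal E\le C\int\Theta|Z|^p|\nabla\chi|^p$. Divide by $h^k$ and let $h\to0$ to obtain
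\[
\int_D\chi^p|\nabla Z|^p\le C\int_D|Z|^p|\nabla\chi|^p<\infty.
\]
So $Z$ has locally finite energy up to $\partial D$, and its even extension is $p$-harmonic in $\R^d$. The local maximum estimate bounds $\sup_{B(0,R)}|Z|$ by a constant times the $L^p$ mean of $Z$ over $B(0,2R)$. This mean is $O(R^{1-\beta})$, so $Z\equiv0$.
\end{proof}

\subsection{Completion of the proof}
Let $b$ be the least number $b\ge2\delta$ such that $|w|\le b$ on $\{t\ge b\}$. By Lemma \ref{l:zero}, $b\to0$ as $\delta\to0$. The minimum principle gives $z\ge1-Cb$ in $B(0,1+b)$, so $b$ is a good scale. It remains to prove that $b\le C\delta$. Suppose that $\delta\to0$ and $b/\delta\to\infty$ along a sequence.

By Lemma \ref{l:lin}, $|F|\le C|\nabla w|\le Cb/t$ for $1+2b\le|x|\le\rho_1$. Lemma \ref{l:flat} controls $F$ in the layer $t\le2b$. So \eqref{transport} yields, for $r\ge2b$ and Lipschitz $\phi$ supported in $B(y,r)\cap B(0,\rho_1)$,
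\begin{equation}\label{inner}
\Bigl|\int_{B(0,1-b)}\A(\nabla z)\cdot\nabla\phi\Bigr|\le Cb\log(r/b)\,r^{d-1}\|\nabla\phi\|_\infty.
\end{equation}
We claim that
\[
N:=\max_{|x|\le1-b}(t/b)^\beta|\nabla z|\to0.
\]
Suppose instead that $N\ge c>0$. Let the maximum be attained at $x_*$, and put $t_*=t(x_*)$ and $g=|\nabla z(x_*)|\ge c(b/t_*)^\beta$. Lemma \ref{l:flat} forces $t_*/b\to\infty$.

The functions $(t_*g)^{-1}(z(x_*+t_*x)-z(x_*))$ are $p$-harmonic in rescaled copies of $B(0,1-b)$, which converge to a ball or a half-space $D$. Their gradients are bounded by $(t/t_*)^{-\beta}$. So they converge in $C^1_{loc}(D)$ to a function $Z$ with
\[
|\nabla Z(0)|=1,\qquad|\nabla Z|\le\dist(\cdot,\partial D)^{-\beta}.
\]
Their fluxes are locally uniformly integrable up to the boundary, since $\beta(p-1)<1$. After rescaling, the right side of \eqref{inner} for a fixed test function is at most
\[
Cg^{1-p}(b/t_*)\log(t_*/b)\le C(b/t_*)^{1-\beta(p-1)}\log(t_*/b)\to0.
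\]
(If $D$ is a ball, first multiply the test function by a cutoff supported in $B(0,\rho_1)$.) Thus $Z$ contradicts Lemma \ref{l:weak}, and the claim is proved.

Since $\beta>1$, the claim gives $w=w(0)+o(b)$ in $\bar B(0,1-b)$. By Lemma \ref{l:flat}, the same holds on both spheres $t=b/2$. Lemma \ref{l:zero}(a) then shows that $w(0)=o(b)$. By Lemma \ref{l:zero}(b) and the maximum principle, $|w|=o(b)$ on $\{t\ge b/2\}$. This contradicts the minimality of $b$.\qed

\section{Asymptotics for $u$: Proof of Theorem \ref{t:rate}}\label{s:rate}
Constants may now also depend on $L$. We write $\omega=\omega(\delta)$.

\medskip\noindent{\bf Step 1: prescribing the charges.}
Let $q_s=\Lambda_0\kappa_s/\Lambda$, so that $(q_s/\kappa_s)^{1/(p-1)}=1/A-1$. Minimize
\[
\frac1pE(z)-\sum_sq_sz_s\qquad\text{over }z\in\Hs,\ z_s\in\R,\ \text{ subject to }z\ge z_s\text{ q.e. on }\Gamma_s.
\]
A minimizer exists by the direct method, since $(z_s)_+^p\capp(\Gamma_s,\Omega)\le E(z)$.

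Adding nonnegative test functions shows that $z$ is $p$-superharmonic. Variations supported off $\Gamma$ show that its Riesz measure $\nu$ is carried by $\Gamma$. Varying $z_s$ together with a cutoff around $\Gamma_s$ gives $\nu(\Gamma_s)=q_s$. Scaling the whole minimizer gives $\sum q_sz_s=E(z)=\int z\,d\nu$, so $z=z_s$ $\nu$-a.e.\ on $\Gamma_s$. It follows that
\begin{equation}\label{sandwich}
(\min_sz_s)\,u\le z\le(\max_sz_s)\,u.
\end{equation}
To see this, test both equations with $((\min z_s)u-z)_+$, which vanishes q.e.\ on $\Gamma$, and with $(z-(\max z_s)u)_+$, which vanishes $\nu$-a.e.

\medskip\noindent{\bf Step 2: the uniform bound.}
We have $d_\infty(\nu/\Lambda_0,\mu)\le\delta+\eps/20\le2\delta$, so Proposition \ref{p:main} applies with $2\delta$ in place of $\delta$. Let $m_s,M_s$ be the extreme values of $z$ on $\partial B_s$. Points $x\in\partial B_s$ are at distance at least $\eps/20$ from $\Gamma$. So (H) gives $\nu(B(x,r))\le Cr^{d-1}$ for all $r>0$, and $\W^\nu(x,8b)\le C\delta$. By \eqref{near},
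\begin{equation}\label{Ms}
M_s\le z(y^+)+C\delta\qquad\text{for }y\in\Sp,\ |y-s|\le\delta.
\end{equation}
Together with \eqref{far} and the minimum principle, this gives $m_s,M_s=1+O(\omega)$. Also $z_s\ge m_s$, because $q_s>0$. Lemma \ref{l:flux} now yields $z_s=1/A+O(\omega)$, and \eqref{sandwich} becomes
\[
u=Az\,(1+O(A\omega)).
\]
Hence $|u-u_A|\le CA\omega$ for $|x|\ge1+b$ and on every $\partial B_s$. The maximum principle gives $u=A+O(A\omega)$ in $B(0,1+b)\setminus\bigcup B_s$, where $u_A=A+O(A\delta)$. In $B_s$, we compare $u$ with $u_A=A+(1-A)V_s$. Both are $p$-harmonic off $\Gamma_s$ and equal $1$ on $\Gamma_s$. This proves the upper bound in \eqref{sup}.

\medskip\noindent{\bf Step 3: the capacity.}
Let $\bar z=\int z(y^+)\,d\mu(y)$. Integrating \eqref{Ms} against an optimal coupling gives $\sum q_sM_s\le\Lambda_0(\bar z+C\delta)$. Let $\tilde z$ equal $\min\{z,M_s\}$ in each $B_s$, and $z$ elsewhere. Passing to spherical means does not increase energy, so
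\[
\Lambda_0\bar z^p\le E\bigl(z,\Omega\setminus B(0,1+b)\bigr)\le E(\tilde z)=\int\tilde z\,d\nu\le\sum_sq_sM_s\le\Lambda_0(\bar z+C\delta).
\]
Hence $\bar z\le1+C\delta$. By Lemma \ref{l:flux}, $z_s\le M_s+1/A-1$, so $E(z)=\sum q_sz_s\le\Lambda_0(1/A+C\delta)$. Since $\Lambda_0=\int u\,d\nu\le E(z)^{1/p'}E(u)^{1/p}$ and $(1-A)^{p-1}\Lambda=A^{p-1}\Lambda_0$, we obtain
\[
\Lambda_0A^{p-1}-CA^p\delta\le E(u)\le E(u_A)=A^pE(U_{1+\eps})+(1-A)^p\Lambda\le\Lambda_0A^{p-1}+CA^p\eps.
\]
This proves \eqref{cap}.

\medskip\noindent{\bf Step 4: the gradient.}
Put $v=u-u_A$ and $\mathcal D=(|\nabla u|+|\nabla u_A|)^{p-2}|\nabla v|^2$. The convexity of $|\xi|^p$ and the Euler--Lagrange equation for $u$ give
\begin{equation}\label{convex}
\int\mathcal D\le C\bigl(E(u_A)-E(u)\bigr)\le CA^p\delta.
\end{equation}
For $p\ge2$ this proves the upper bound in \eqref{grad}.

For $p<2$ we use the pointwise bound
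\[
|\nabla v|^p\le C\mathcal D+C\mathcal D^{p/2}|\nabla u_A|^{p(1-p/2)}.
\]
Let $Y=|u_A-A|$ and $M=CA\delta\ge\|v\|_\infty$. An equilibrium potential $V$ satisfies $E(V,\{a<V<a'\})\le(a'-a)E(V)$. Therefore $E(u_A,\{Y<k\})\le CkA^{p-1}$ for all $k>0$.

Both $u$ and $u_A$ are $p$-harmonic in the interior of $\{Y>0\}\setminus\Gamma$. Testing with $v\min\{Y/k,1\}^2$ and using $p<2$, we get
\[
\int_{Y\ge k}\mathcal D\le CM^2k^{-2}E(u_A,\{Y<k\})\le CM^2A^{p-1}/k.
\]
By H\"older's inequality, the integral of $\mathcal D^{p/2}|\nabla u_A|^{p(1-p/2)}$ over $\{k\le Y<2k\}$ is at most $CA^{p-1}M^pk^{1-p}$. The sum of these bounds over $k=2^jM$, $j\ge0$, is at most $CA^p\delta$. By \eqref{convex}, the integral over $\{Y<M\}$ is also at most $CA^p\delta$. This proves the upper bound in \eqref{grad}.

\medskip\noindent{\bf Step 5: the lower bounds.}
Let $y\in\Sp$ and $r=\dist(y,S)\ge\eps/2$. The ball $B=B((1+\eps)y,r/2)$ meets no $B_s$, so $u$ is $p$-harmonic in $B$ and $u_A=AU_{1+\eps}$ there. After rescaling, $U_{1+\eps}|_B$ converges to $Z_0$ as $\delta\to0$, uniformly and in energy. The function $Z_0$ is not $p$-harmonic, while $p$-harmonicity is preserved under both kinds of convergence. Hence
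\[
\sup_B|v|\ge cAr,\qquad E(v,B)\ge cA^pr^d.
\]
Taking $r=\hat\delta$ gives the lower bound in \eqref{sup}. For \eqref{grad}, choose one point $y$ at distance $\eps/2$ from each anchor. The corresponding balls have bounded overlap, and $|S|\ge\eps^{1-d}/L$ by (H).\qed

\section{Cavities in general position: Proof of Theorem \ref{t:gen}}\label{s:gen}
Let $\nu_n$ be the Riesz measure of $u^n$, and put $\Omega_n=\Omega\setminus\bigcup B_s$ and $V=\sum V_s$. Let $m_s,M_s$ be the extreme values of $u^n$ on $\partial B_s$. Lemma \ref{l:flux} and the comparison principle give
\begin{gather}
(1-M_s)^{p-1}\kappa_s\le\nu_n(\Gamma_s)\le(1-m_s)^{p-1}\kappa_s,\label{charge}\\
m_s+(1-m_s)V_s\le u^n\le M_s+(1-M_s)V_s\quad\text{in }B_s.\label{cell}
\end{gather}

\noindent{\bf (i) implies (ii).}
By (i) and \eqref{charge}, $\nu_n(\Gamma_s)\ge c\kappa_s$ for all $s$ and large $n$. Let $x\in\partial B_s$. If $r\ge r_s$ and $s'\in S\cap B(s,r)$, then $r_{s'}\le r$, so $\Gamma_{s'}\subset B(x,3r)$. Hence $\lambda_n(B(s,r))\le C\nu_n(B(x,3r))$. The integral in (ii) is therefore at most $C\,\W^{\nu_n}(x,3R)$. By Lemma \ref{l:KM} and (i),
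\[
\W^{\nu_n}(x,3R)\le C\Bigl(u^n(x)-\inf_{B(x,9R)}u^n\Bigr)\le C\osc_{B(x,9R)}u_0+o(1).
\]
This proves (ii).

\medskip\noindent{\bf (ii) implies (i).}
Let $x\in\Omega_n$, and let $s$ be the nearest anchor. The ball $B(x,r)$ contains no anchor unless $r>|x-s|\ge r_s$, in which case it lies in $B(s,2r)$. Moreover, if $\Gamma_{s'}$ meets $B(x,r)$, then $|x-s'|<2r$. So \eqref{charge} gives $\nu_n(B(x,r))\le\lambda_n(B(x,2r))$. By (ii),
\begin{equation}\label{kato}
\eta(R):=\limsup_n\ \sup_{x\in\Omega_n}\bigl(\W^{\lambda_n}(x,R)+\W^{\nu_n}(x,R)\bigr)\to0\qquad\text{as }R\to0.
\end{equation}
For $x_0\in\Omega$ put $m(r)=\inf_{B(x_0,r)}u^n$ and $M(r)=\sup_{B(x_0,r)\cap\Omega_n}u^n$. Apply Lemma \ref{l:KM} with $R=2r$ to $u^n-m(7r)$, at points of $B(x_0,r)\cap\Omega_n$. This gives
\[
M(r)-m(7r)\le C\bigl(m(r)-m(7r)\bigr)+C\eta(4r)+o(1),
\]
and hence
\[
M(r)-m(r)\le(1-1/C)\bigl(M(7r)-m(7r)\bigr)+\eta(4r)+o(1).
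\]
Iterating, we see that $\limsup_n(M(r)-m(r))\to0$ as $r\to0$, locally uniformly in $x_0$.

The sets $\Omega_n$ become dense in $\Omega$, and $u^n\le U_{r_0}$ for a fixed $r_0<\rho$. By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence along which $\sup_{\Omega_n}|u^n-u_0|\to0$, with $u_0$ continuous. Then \eqref{cell} gives $\|u^n-\tilde u^n\|_\infty\to0$, and \eqref{charge} gives $\nu_n\to(1-u_0)^{p-1}\lambda$ weakly.

Poincar\'e's inequality in the balls $B_s$ shows that $V\to0$ in $L^p$, so $u^n\to u_0$ in $L^p_{loc}$. The energies $E(u^n)=\nu_n(\Omega)$ are bounded, so $u_0\in\Hs$. By Lemma \ref{l:comp}, $u_0$ solves \eqref{hom}. The right side of \eqref{hom} is decreasing in $u_0$, so testing with the positive part of a difference yields a comparison principle for this equation. In particular $u_0$ is unique, and the whole sequence converges.

It remains to check that $u_0<1$. By \eqref{kato} and Fatou's lemma, $\W^\lambda(\cdot,R)$ is bounded for small $R$. By Wolff's inequality \cite{HW}, a compactly supported finite measure with this property lies in the dual of $\Hs$. So $-\Delta_p\psi=\lambda$ has a solution $0\le\psi\in\Hs$, which is locally bounded by Lemma \ref{l:KM}. Since
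\[
-\Delta_p(1-e^{-\psi})=e^{-(p-1)\psi}\bigl(\lambda+(p-1)|\nabla\psi|^p\bigr),
\]
the function $1-e^{-\psi}$ is a supersolution of \eqref{hom}. Hence $u_0\le1-e^{-\psi}<1$.

\medskip\noindent{\bf Capacity and gradients.}
We have $\capp(\Gamma,\Omega)=\nu_n(\Omega)\to\int(1-u_0)^{p-1}d\lambda$. Write
\[
\nabla\tilde u^n=(1-V)\nabla u_0+(1-u_0)\nabla V.
\]
The first term tends to $\nabla u_0$ in $L^p$. The second is bounded in $L^p$. It tends to $0$ in measure, since $E(V,\{V<k\})\le k\lambda_n(\Omega)$ and $|\{V\ge k\}|\to0$ for each $k>0$. Consequently,
\[
E(\tilde u^n)\to E(u_0)+\int(1-u_0)^pd\lambda=\int(1-u_0)^{p-1}d\lambda=\lim E(u^n).
\]
The first inequality in \eqref{convex} applies with $\tilde u^n$ in place of $u_A$. Together with H\"older's inequality when $p<2$, it gives $\|\nabla u^n-\nabla\tilde u^n\|_p\to0$.\qed

\section{Optimality: Proof of Theorem \ref{t:sharp}}\label{s:sharp}
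For large $N$, the sphere has a partition into $N$ sets of equal measure, each of diameter at most $CN^{-1/(d-1)}$ and containing a cap of radius $cN^{-1/(d-1)}$ \cite{GL}. Let $S_N$ be the set of centers of these caps. We use $\eps=c'N^{-1/(d-1)}$, and take for $\Gamma_s$ the ball centered at $s$ with $\kappa_s=\Lambda_0/N$. This is possible for large $N$, since $\eps^{d-1}\ll\eps^{d-p}$. Then $A=1/2$ and (H) holds.

For $p<2$, take $S=S_N$ with $\eps\asymp h$. Then $\delta\le Ch$, and the lower bound in \eqref{sup} gives the result.

Let $p\ge2$. Fix $y_0\in\Sp$, let $\theta$ be the angle from $y_0$, and put $G(x)=(|x-y_0|^2+h)^{1/2}$. Let $T:\Sp\to\Sp$ move points along meridians by
\[
\theta\mapsto\theta-h\sin\theta/G.
\]
For small $h$, this map is $2$-bi-Lipschitz and moves points by at most $h$. Its Jacobian is
\begin{equation}\label{jac}
1-\frac hG\Bigl((d-1)\cos\theta-\frac{\sin^2\theta}{G^2}\Bigr)+O\Bigl(\frac{h^2}{G^2}\Bigr).
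\end{equation}
Write the image of $\mu$ under $T$ as $(1+f)\mu$. Take $S=T(S_N)$, so that $\delta\le h+C\eps$, and let $N\to\infty$ with $h$ fixed. Theorem \ref{t:gen} applies with $\lambda=(1+f)\nu_0$, and gives
\[
\liminf_N\|u-u_A\|_\infty\ge\|u_0-U/2\|_\infty.
\]
It remains to bound the right side below by $ch\log(1/h)$.

\medskip\noindent{\bf Case 1: $d=p=2$.}
The function $v=u_0-U/2$ satisfies
\[
v+\int\mathcal G(\cdot,y)\,v(1+f)\,d\nu_0=\frac12\int\mathcal G(\cdot,y)f\,d\nu_0.
\]
Hence $\|v\|_\infty\ge c\int(\mathcal G(y_0,Ty)-\mathcal G(y_0,y))\,d\mu(y)$. The map $T$ moves every point toward $y_0$, by at least $h/2$ when $\sqrt h\le\theta\le1$. Since $\mathcal G$ has a logarithmic singularity, the integral is at least $ch\log(1/h)$.

\medskip\noindent{\bf Case 2: $d\ge3$.}
By \eqref{jac}, $f\ge-Ch$ everywhere, and $f\ge ch/G$ in a fixed neighborhood of $y_0$. The first bound shows that $A'U$ is a subsolution of \eqref{hom} for $A'=1/2-C'h$, with $C'$ large. So $u_0\ge A'U$.

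Put $g=t+c_2G$, where $t=||x|-1|\le G$. For small constants $g_0,\eta>0$ let
\[
\underline u=A'U+\psi,\qquad\psi=\eta h\log(g_0/g),\qquad\text{in }\{g<g_0\}.
\]
Then $\psi+|\nabla\psi|\le C\eta h/g\le C\sqrt h$. Off $\Sp$, the function $g$ satisfies the hypotheses of \eqref{barrier} if $g_0$ is small. So $\Delta_p\underline u\ge0$ inside the unit ball. Outside it, the directions of $\nabla\underline u$ and $\nabla U$ differ by $O(\eta h/g)$. Thus, for small $g_0$,
\[
|\nabla\underline u|^{2-p}\Delta_p\underline u\ge\eta h\,(c_1g^{-2}-Cg^{-1})\ge0.
\]
Since $p\ge2$, the part of $-\Delta_p\underline u$ carried by $\Sp$ is at most $(2^{1-p}+C\eta h/g)\nu_0$. On the other hand, on $\Sp$,
\[
(1-\underline u)^{p-1}(1+f)\ge(1/2-\psi)^{p-1}(1+ch/g)\ge2^{1-p}+(c'-C\eta)h/g.
\]
For small $\eta$, therefore, $\underline u$ is a subsolution of \eqref{hom} in $\{g<g_0\}$. On the boundary of this set $\underline u=A'U\le u_0$. By comparison,
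\[
u_0(y_0)\ge\underline u(y_0)\ge\frac12+\frac\eta2\,h\log\frac1h-Ch.
\]
This completes the proof.\qed

\section{Concluding remarks}\label{s:end}
\noindent{\bf 1.} If probability measures $\mu_n$ on $\Sp$ converge weakly to $\mu$, then $d_\infty(\mu_n,\mu)\to0$. Indeed, let $K^\eta$ be the $\eta$-neighborhood of a nonempty closed set $K\subset\Sp$. Weak convergence gives $\mu_n(K)\le\mu(K^\eta)+o(1)$ uniformly in $K$, while $\mu(K^{2\eta})\ge\min\{1,\mu(K^\eta)+c\eta^{d-1}\}$. So $\mu_n(K)\le\mu(K^{2\eta})$ for large $n$, and Strassen's theorem gives $d_\infty(\mu_n,\mu)\le2\eta$. Thus the hypotheses of \cite{GNP,GP} imply (H), $\delta\to0$ and $A\to A_*$.

\medskip\noindent{\bf 2.} The examples that require the logarithm have $\eps$ much smaller than $\delta$. For $p\ge2$ and $\delta\asymp\eps$, our results place the uniform error between $cA\eps$ and $CA\eps\log(1/\eps)$, and we have not shown that the upper value is attained in this regime. The bound \eqref{grad} is shown to be optimal only when $\delta\asymp\eps$. The constants in Theorem \ref{t:rate} come from compactness and are not explicit, and Theorem \ref{t:gen} gives no rate.

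\end{document}
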